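# Finite-wavevector order in dipolar Fermi gases beyond linear response

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study inhomogeneous phases of dipolar Fermi gases directly from the many-body Hamiltonian. In 2D, we prove a logarithmic sum rule for the structure factor, which gives a lower bound on the wavevector of any density wave. It holds for every tilt $\theta<\pi/2$, including tilts at which the interaction is attractive on average, and at any temperature, coupling and number of components. No analyticity assumption is made, and the transition need not be continuous. For arrays of continuum tubes we also prove that stripes form near $2k_F$ at strong coupling. In a 2D array they extend over exponentially many tubes. In a 3D array with rotating dipoles the order is long-ranged and breaks a continuous translational symmetry.

## I. Introduction

Degenerate Fermi gases of polar molecules are now available, both in single layers and with microwave-dressed interactions [1]. Their interaction is long-ranged and can change sign with direction. A basic question is whether such a gas becomes inhomogeneous by forming a density wave or by separating into phases.

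Sun, Wu and Das Sarma [2] argued that in 2D the first instability has a wavevector $Q>0$, because the dipolar potential has a cusp at $q=0$. Their argument assumes an analytic irreducible polarizability and a continuous transition. It gives no general bound on $Q$ and does not show that an ordered state exists. In 3D their one-loop calculation points to phase separation.

Later approximations did not settle the matter. Mean-field and conserving Hartree-Fock theories find stripes, but the latter also find a long-wavelength instability at large tilt [3]. Parish and Marchetti [4] find collapse at $Q=0$ for $\theta\gtrsim\pi/4$ and dispute the analyticity assumed in Ref. [2]. Quantum Monte Carlo finds no stripes at $\theta=0$ [5].

A different argument, due to Spivak and Kivelson [6], is that a repulsive $1/r^3$ tail makes a long interface energetically favorable. Biskup, Chayes and Kivelson [7] proved from this idea that the classical Ising model with an isotropic repulsive tail has no spontaneous magnetization. For arrays of tubes, stripe order has been predicted by bosonization [8].

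In this article we obtain two exact results. Theorem 1 turns the interface mechanism of Refs. [6,7] into a quantitative inequality for continuum quantum gases whose tail may change sign. It bounds $Q$ from below and excludes macroscopic phase separation in the disputed range of tilts. Theorem 2 proves stripe order in tube arrays, using the reflection-positivity method of Refs. [9,10]. That method has been applied to stripes of classical lattice dipoles [11]. We know of no earlier proof of continuous translational symmetry breaking in a dipolar Fermi gas.

Section II defines the models. Section III treats a single layer, and Sec. IV treats tube arrays in 2D and 3D. Detection is discussed in Sec. V, and the limits of the results in Sec. VI. We set $\hbar=k_B=1$.

## II. Model

### A. Single layer

Fermions of mass $m$, with any finite number of internal states, move on an $L\times L$ torus. The dipoles are tilted by $\theta$ from the normal toward the $x$ axis. The pair potential, periodized on the torus, is $V=V_c+W$.

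The core $V_c\ge0$ is even, may be infinite, and vanishes beyond a radius that we take as the unit of length. The part $W$ is even and bounded, and

$$
W(\mathbf r)=d^2\,\frac{1-3\sin^2\theta\cos^2\phi}{r^3}+O(r^{-4}),\qquad r\to\infty. \tag{1}
$$

We assume superstability:

$$
\sum_{i<j}V(\mathbf r_i-\mathbf r_j)\ge c_1\sum_\square N_\square^2-c_2N,\qquad c_1>0, \tag{2}
$$

where $N_\square$ counts the particles in the cells of a square tiling with side between 1 and 2. This holds at any tilt if the core is hard. It also holds for the bare dipolar potential when $\sin^2\theta<1/3$.

A state $\omega$ is a density matrix of finite energy that commutes with $N$. Its grand potential is $\Omega(\omega)=\langle H-\mu N\rangle-TS(\omega)$. We write the minimum as $-pL^2$ and define the excess

$$
\varepsilon(\omega)=\Omega(\omega)/L^2+p\ge0 .
$$

Equilibrium states have $\varepsilon=0$. These are the Gibbs state at $T>0$ and all ground states at $T=0$.

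With $\rho_{\mathbf q}=\sum_je^{-i\mathbf q\cdot\mathbf r_j}$, define

$$
s(\mathbf q)=\langle|\rho_{\mathbf q}|^2\rangle/L^4\quad(\mathbf q\ne0),\qquad s(0)=\mathrm{Var}(N)/L^4 . \tag{3}
$$

A modulation $2\rho_1\cos\mathbf Q\cdot\mathbf r$ contributes $\rho_1^2$ at $\pm\mathbf Q$. Macroscopic phase separation contributes a finite weight at $q\to0$.

### B. Arrays of tubes

Tubes parallel to $y$ sit at transverse positions $b\mathbf x$, with $\mathbf x\in(\mathbb Z/M\mathbb Z)^\nu$ and $M\ge4$ even. Each is a ring of length $L$ holding $n\ge2$ spinless fermions, and there is no tunneling. Here $\rho=n/L$ and $k_F=\pi\rho$. We consider two cases.

- **(P)** A planar array, $\nu=1$, with static dipoles tilted by $\theta\in[\pi/4,\pi/2]$ toward the array direction.
- **(R)** A square array, $\nu=2$, with dipoles that rotate rapidly in the plane normal to the tubes. Rotating fields and circularly polarized microwaves produce this interaction [12].

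Let $X$ be the first transverse coordinate. In both cases the untruncated potential is

$$
V=B\,\partial_y^2\frac1r-A\,\partial_X^2\frac1r . \tag{4}
$$

In case (P), $A=d^2(\sin^2\theta-\cos^2\theta)$ and $B=d^2\cos^2\theta$. In case (R), $A=0$ and $B=d^2/2$. Thus $A,B\ge0$ and $A+B\ge d^2/2$. Within a tube, $V=d^2/|y|^3$.

## III. Stripe phases in 2D

In this section, $C$ denotes constants that depend only on $V$, $m$, the number of components, and upper bounds on $|\mu|$, $T$ and $\varepsilon$. They do not depend on $L$ or $\ell$, nor otherwise on the state.

### A. An infrared sum rule

**Theorem 1.** *For every state $\omega$ and every $8\le\ell\le\sqrt L$,*

$$
2d^2\cos^2\theta\sum_{|\mathbf q|\le1}s(\mathbf q)\,\ln\min\!\big(\ell,|\mathbf q|^{-1}\big)\le C+\ell\,\varepsilon(\omega). \tag{5}
$$

We first draw the consequences for $\theta<\pi/2$. Let $L^{-1/2}\le k\le1/8$ and take $\ell=1/k$. Every equilibrium state then obeys

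$$
\sum_{|\mathbf q|\le k}s(\mathbf q)\le\frac{C}{d^2\cos^2\theta\,\ln(1/k)} . \tag{6}
$$

So no weight accumulates at $q=0$, from any direction. A Bragg peak of weight $s_Q$ that survives as $L\to\infty$ must have

$$
Q\ge\tfrac18\exp\!\Big[-\frac{C}{s_Q\,d^2\cos^2\theta}\Big]. \tag{7}
$$

The same bounds hold, in the limit $L\to\infty$, for any sequence of states with $\varepsilon\to0$.

The theorem also controls the equation of state. Take equilibrium states at $\mu\pm k/2$, with densities $\rho_\pm$, and let $\omega$ be their equal mixture. Concavity of the entropy and convexity of $p(\mu)$ give $\varepsilon(\omega)\le k(\rho_+-\rho_-)/4\le Ck$. Also $s(0)\ge(\rho_+-\rho_-)^2/4$. Hence

$$
(\rho_+-\rho_-)^2\le\frac{C}{d^2\cos^2\theta\,\ln(1/k)} . \tag{8}
$$

A would-be density jump $\Delta\rho$ is therefore spread over a range of chemical potential of at least $\tfrac18\exp[-C/(\Delta\rho^2d^2\cos^2\theta)]$.

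### B. Proof of Theorem 1

We cut the state into strips along $x$ and reassemble independent copies of one strip. This costs a bounded free energy per unit length of cut, and it gains dipolar energy from every long-wavelength fluctuation.

*Step 1: local bounds.* Averaging $\omega$ over translations preserves $s(\mathbf q)$ and does not increase $\varepsilon$. We may therefore take $\omega$ translation invariant, with density $\rho$ and pair density $\rho^{(2)}(\mathbf r)$.

By Eq. (2) and comparison with a free gas at chemical potential $\mu+c_2$,

$$
\Omega(\omega)\ge-CL^2+c_1\sum_\square\langle N_\square^2\rangle .
$$

The vacuum gives $p\ge0$. It follows that $p$, $\rho$ and $\langle N_\square^2\rangle$ are at most $C$.

Put $g=\rho^{(2)}-\rho^2$, extended periodically. By the Cauchy-Schwarz inequality, $\int|g|\le C$ over every unit square. Thus for any function $F$ on the plane,

$$
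\Big|\int Fg\Big|\le C\sum_{\text{unit squares}}\sup|F| . \tag{9}
$$

Moreover $\sum_{\mathbf q}s(\mathbf q)e^{i\mathbf q\cdot\mathbf r}=\rho\,\delta(\mathbf r)+g(\mathbf r)$ on the torus. Fix a smooth even probability density $\zeta$ supported in $r\le1/2$. The variance of the density smeared with $\zeta$ is bounded, so

$$
\sum_{\mathbf q}s(\mathbf q)\hat\zeta(\mathbf q)^2\le C . \tag{10}
$$

Since $\hat\zeta^2\ge1-q^2/4$, we also have $\sum_{|\mathbf q|\le1}s(\mathbf q)\le C$. Halving $\ell$ therefore changes the left side of Eq. (5) by at most $C$. So we may assume that $L/\ell$ is an integer, with $\ell\ge4$.

*Step 2: cutting.* Let $f=1_{[0,\ell]}*\eta$, where $\eta(y)=\frac\pi2\cos\pi y$ on $|y|\le1/2$ and vanishes elsewhere. The translates of $f$ by multiples of $\ell$ sum to one. The function $\chi=\sqrt f$ has $\int\chi'^2=\pi^2/4$.

We use localization in Fock space [13]. Let $\chi_1,\dots,\chi_{L/\ell}$ be the translates of $\chi$. The map $\psi\mapsto(\chi_1\psi,\dots,\chi_{L/\ell}\psi)$ is an isometry. Its second quantization carries $\omega$ to a state of equal entropy on a product of $L/\ell$ Fock spaces.

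The marginals of this state are translates of a single state $\sigma$, supported in a strip of width $\ell+1$. The reduced density matrices of $\sigma$ are those of $\omega$, multiplied by $\chi$ in every argument. Subadditivity of entropy and translation invariance give

$$
S(\sigma)\ge\frac\ell LS(\omega),\qquad E_{\rm kin}(\sigma)=\frac\ell LE_{\rm kin}(\omega)+\frac{\pi^2\rho L}{8m}.
$$

Let $\omega'$ be the product of $\lfloor L/(\ell+2)\rfloor$ equally spaced translates of $\sigma$. Their spacing $\ell'$ satisfies $2\le\ell'-\ell\le C$, because $\ell\le\sqrt L$. The strips are far enough apart that $V_c$ does not act between them. Set $\alpha=\ell/\ell'$, so that $1-\alpha\le C/\ell$.

*Step 3: energy balance.* Let $f_j$ be the new translates of $f$, and let $F=\sum_jf_j\le1$. The pair density of $\omega'$ is

$$
\rho^2F(y)F(y')+\sum_jf_j(y)f_j(y')\,g(\mathbf r-\mathbf r').
$$

Define $\tau(y)=\ell^{-1}\int f(y')f(y'+y)\,dy'$. Then $0\le\tau\le1$, and

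$$
\ell\,[1-\tau(y)]=\min(|y|,\ell)+O(1).
$$

We compare each term of $\Omega(\omega')$ with $\alpha$ times the same term for $\omega$.

- The particle number is equal, and the entropy is no smaller.
- The kinetic energy is larger by at most $CL^2/\ell$.
- The core energy is no larger, since $V_c\ge0$ and $\tau\le1$.
- The Hartree energy of $W$ differs by at most $CL^2/\ell$, since $W$ is integrable and $1-F\ge0$ has mean $1-\alpha$.
- The correlation energy of $W$ is smaller by $\alpha L^2I/2$, where $I=\int_{\mathbb R^2}W(1-\tau)g$ with $\tau$ extended periodically.

Since $\Omega(\omega')\ge-pL^2$, we obtain $-p\le\alpha(\varepsilon-p)+C/\ell-\alpha I/2$. Therefore

$$
\ell I/2\le\ell\varepsilon+C . \tag{11}
$$

*Step 4: the gain.* By Eqs. (1) and (9), the regions $r<1$ and $r>\ell$ contribute $O(1)$ to $\ell I$. So do the remainders in $W$ and in $\ell(1-\tau)$. Hence $\ell I=\int\Gamma g+O(1)$, with

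$$
\Gamma(\mathbf r)=d^2\,\frac{(1-3\sin^2\theta\cos^2\phi)\,|\sin\phi|}{r^2}\,1_{1<r<\ell}.
$$

The function $\Gamma*\zeta*\zeta$ vanishes at the origin. It differs from $\Gamma$ by $O((1+r)^{-3})$, except within unit distance of the circle $r=\ell$, where the difference is $O(\ell^{-2})$. Applying Eq. (9) again,

$$
\ell I=\sum_{\mathbf q}s(\mathbf q)\,\hat\zeta(\mathbf q)^2\,\hat\Gamma(\mathbf q)+O(1). \tag{12}
$$

Let $\lambda(\kappa)=\ln\min(\ell,1/\kappa)$ for $\kappa\le1$, and $\lambda(\kappa)=0$ otherwise. Uniformly in $\kappa\ge0$ and $\ell$,

$$
\int_1^\ell\frac{\cos\kappa r}{r}\,dr=\lambda(\kappa)+O(1).
$$

In $\hat\Gamma$ this integral appears with $\kappa=q|\cos(\phi-\phi_q)|$. Replacing $\kappa$ by $q$ changes $\lambda$ by at most $-\ln|\cos(\phi-\phi_q)|$, which is integrable in $\phi$. Finally,

$$
\int_0^{2\pi}(1-3\sin^2\theta\cos^2\phi)\,|\sin\phi|\,d\phi=4\cos^2\theta . \tag{13}
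$$

Thus $\hat\Gamma(\mathbf q)=4d^2\cos^2\theta\,\lambda(q)+O(1)$ uniformly.

Insert this into Eq. (12). The $O(1)$ term is controlled by Eq. (10). The factor $\hat\zeta^2$ can then be dropped, because $q^2\lambda(q)$ is bounded and $\sum_{|\mathbf q|\le1}s(\mathbf q)\le C$. Equation (11) now gives Eq. (5). ∎

Equation (13) explains why attraction does no harm. The plain angular average of the tail is negative for $\cos^2\theta<1/3$. A cut along $x$, however, weights each pair by its separation in $y$, and this weighted average is positive for all $\theta<\pi/2$.

### C. Sharpness

Theorem 1 also holds for lattice fermions. There one takes $\chi$ to be the indicator of a strip and leaves no gaps. Each cut bond costs at most the hopping amplitude $t$, and $g$ becomes a sum of point masses.

Consider spinless fermions on an even square torus with a nearest-neighbor attraction, at the particle-hole symmetric chemical potential:

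$$
H-\mu N=-t\sum_{\rm bonds}(c^\dagger c'+{\rm h.c.})+UP-\frac14\sum_{\mathbf r\ne\mathbf r'}V(\mathbf r-\mathbf r')(n_{\mathbf r}-n_{\mathbf r'})^2 .
$$

Here $U>t>0$, $V$ is the dipolar potential, and $P=\sum_{\rm bonds}(n-n')^2$. The hopping term is at least $-tP$. Also $\sum_{\mathbf r}(n_{\mathbf r}-n_{\mathbf r+\mathbf R})^2\le\min(|\mathbf R|_1P,\,L^2)$.

*The exponential scale in Eq. (6) is attained.* Splitting the dipolar sum at a distance $R\ge2$ gives

$$
H-\mu N\ge(U-t-Cd^2\ln R)\,P-Cd^2L^2/R .
$$

For small $d$, choose $\ln R=(U-t)/(2Cd^2)$. The empty lattice has zero energy, so ground states have $\sum q^2s(\mathbf q)\le C\langle P\rangle/L^2\le C/R$.

A particle-hole symmetric mixture of ground states has total weight $1/4$. Nearly all of it therefore lies at $q\le R^{-1/4}=e^{-c/d^2}$. By Eq. (6), most of it also lies at $q\ge e^{-C/(d^2\cos^2\theta)}$ for large $L$.

*The condition $\theta<\pi/2$ is necessary.* At $\theta=\pi/2$, put $Y=(1+r^2)^{-1/2}$. Then

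$$
V=d^2\big[2Y(\mathbf r)-Y(\mathbf r+\hat x)-Y(\mathbf r-\hat x)\big]+O(d^2r^{-5}).
$$

The lattice Fourier transform of the bracket is nonnegative and vanishes at $q=0$, so the bracket contributes a nonnegative energy. The remainder contributes at least $-Cd^2P$. For $U-t>Cd^2$ the only ground states are the empty and full lattices, and the density jumps from 0 to 1.

## IV. Stripe order in 2D and 3D arrays of tubes

Theorem 1 restricts the order but does not produce it. We now show that stripes do form in the models of Sec. II B. Define

$$
\rho_{\mathbf x,k}=\sum_je^{-iky_{\mathbf x,j}},\qquad 
s(\mathbf q,k)=\frac1{\mathcal V^2}\Big\langle\Big|\sum_{\mathbf x}e^{-i\mathbf q\cdot\mathbf x}\rho_{\mathbf x,k}\Big|^2\Big\rangle,\qquad \mathcal V=M^\nu L .
$$

Perfectly aligned classical stripes have $s(0,\pm2k_F)=\rho^2$. The dimensionless coupling is $u=md^2\rho$.

**Theorem 2.** *In cases (P) and (R), every ground state has the following properties.*

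*(i) At any coupling, for $\mathbf q\ne0$ and $k\ne0$,*

$$
s(\mathbf q,k)\le\frac1{2\mathcal V}\left[\frac{\rho}{2md^2K_0(|k|b)\sum_i(1-\cos q_i)}\right]^{1/2}. \tag{14}
$$

*(ii) Fix $\rho b$, $\theta$ and $\delta\in(0,1)$. There are constants $u_0$ and $C$, independent of $M$ and $n$, such that for $u\ge u_0$,*

$$
\sum_{||k|-2k_F|<\delta k_F}s(0,k)\ge\rho^2\big[2-\delta-Cu^{-1/2}I_M\big]. \tag{15}
$$

*Here $I_M=\ln M$ in case (P), and $I_M=1$ in case (R).*

Part (i) says that Bragg peaks can lie only on the tube axis, so any density order is a stripe order. Part (ii) shows nearly saturated stripes across $e^{c\sqrt u}$ tubes in 2D, and across an arbitrarily large array in 3D.

### A. The Hamiltonian as a sum of positive terms

For $\mathbf x\ne0$ and $k\ne0$, Eq. (4) gives

$$
J_k(\mathbf x)\equiv-\int V(b\mathbf x,y)e^{-iky}dy
=2k^2\int_1^\infty\frac{(B+Az^2)\,e^{-|k|b|\mathbf x|z}}{\sqrt{z^2-1}}\,dz . \tag{16}
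$$

In particular $J_k(\mathbf x)\ge d^2k^2K_0(|k|b|\mathbf x|)>0$, where $K_0$ is the modified Bessel function.

We periodize the interaction mode by mode in $k$. The $k=0$ mode is a constant at fixed $n$. Completing the square in the intertube term gives, up to a constant,

$$
H=\sum_{\mathbf x}H_{\mathbf x}+\frac1{4L}\sum_{k\ne0}\sum_{\mathbf x\ne\mathbf x'}J^{\rm per}_k(\mathbf x-\mathbf x')\,|\rho_{\mathbf x,k}-\rho_{\mathbf x',k}|^2, \tag{17}
$$

$$
H_{\mathbf x}=\sum_{j=1}^n\Big[\frac{p_j^2}{2m}+\sum_{l\ge1}v(y_{j+l}-y_j)\Big],\qquad v(y)=\sum_{\mathbf x\in\mathbb Z^\nu}V(b\mathbf x,y).
$$

The particles in a tube are labeled in order, with $y_{j+n}=y_j+L$. Poisson summation over $\mathbf G\in(2\pi/b)\mathbb Z^\nu$ gives, for $y>0$,

$$
v(y)=\frac{2B}{by^2}+\frac2b\sum_{G\ne0}G^2\big[BK_0''(|G|y)+AK_0(|G|y)\big]\qquad\text{(P)},
$$

$$
v(y)=\frac{2\pi B}{b^2}\sum_{\mathbf G\ne0}|\mathbf G|\,e^{-|\mathbf G|y}\qquad\text{(R)}.
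$$

In both cases $v$ is positive, decreasing and strictly convex. It equals $d^2/y^3+O(1)$ at small $y$, and $v'=O(y^{-3})$ at large $y$.

### B. Proof of part (i)

Let $h_{\mathbf x}(y)$ be real trigonometric polynomials. Define $H(h)$ by replacing $\rho_{\mathbf x,k}$ with $\rho_{\mathbf x,k}-h_{\mathbf x,k}$ in the second term of Eq. (17). Let $E(h)$ be its ground-state energy. We first show that

$$
E(h)\ge E(0). \tag{18}
$$

Divide the array into mirror halves by cuts between the tubes, normal to a lattice axis. After the halves are identified by reflection, the couplings $J_k^{\rm per}$ between them form a positive semidefinite matrix.

To see this in case (P), note that Eq. (16) is a positive mixture of exponentials $e^{-\beta|x_1|}$. In case (R), use

$$
K_0(\kappa|\mathbf x|)=\int dp\,\frac{e^{ipx_2-\sqrt{\kappa^2+p^2}\,|x_1|}}{2\sqrt{\kappa^2+p^2}} .
$$

Periodization turns each exponential into a positive multiple of $e^{-\beta x_1}+e^{-\beta(M-x_1)}$, and both terms factorize across the cuts. In case (R) it also restricts $p$ to $2\pi\mathbb Z/M$, with positive weights.

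Diagonalize this matrix for each $k$, and split $\rho_{\mathbf x,k}$ into real and imaginary parts. This gives

$$
H(h)=\mathcal H(h_L)\otimes1+1\otimes\mathcal H(h_R)-\sum_a\mathcal C_a(h_L)\otimes\mathcal C_a(h_R).
$$

All these operators are real and self-adjoint, and the $\mathcal C_a$ are bounded. No fermionic sign appears, since no particle passes between tubes.

Following Ref. [10], write a real ground state as a matrix $Z$. Put $Z_L=(ZZ^T)^{1/2}$ and $Z_R=(Z^TZ)^{1/2}$. The polar decomposition and the Cauchy-Schwarz inequality give

$$
2\,{\rm Tr}\,Z^T\mathcal CZ\mathcal C'\le{\rm Tr}\,\mathcal CZ_L\mathcal CZ_L+{\rm Tr}\,\mathcal C'Z_R\mathcal C'Z_R .
$$

Using $Z_L$ and $Z_R$ as trial states, we find

$$
2E(h_L,h_R)\ge E(h_L,h_L)+E(h_R,h_R).
$$

Now consider the finitely many fields obtained by assigning one of the given functions $h_{\mathbf x}$ to each tube. Among those that minimize $E$, choose one with the fewest unequal neighboring pairs. If it had such a pair, we could reflect across that pair. Both reflected fields would be minimizers, and one would have fewer unequal pairs. So a field independent of $\mathbf x$ is a minimizer. Its energy is $E(0)$, which proves Eq. (18).

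Next put

$$
D=\sum_{\mathbf x\ne0}J_k(\mathbf x)(1-\cos\mathbf q\cdot\mathbf x)\ge2d^2k^2K_0(|k|b)\sum_i(1-\cos q_i).
$$

Choose $h_{\mathbf x}(y)=\xi\cos(\mathbf q\cdot\mathbf x+ky+\varphi)/D$. Equation (18) becomes

$$
H-E(0)-\xi O_\varphi+\frac{\xi^2\mathcal V}{4D}\ge0,\qquad O_\varphi=\sum_{\mathbf x,j}\cos(\mathbf q\cdot\mathbf x+ky_{\mathbf x,j}+\varphi).
$$

Evaluate this on $(1+\xi'O_\varphi)\Psi$, where $\Psi$ is a ground state. The first-order terms give $\langle O_\varphi\rangle=0$. The quadratic form in $(\xi,\xi')$ must then be nonnegative, so

$$
\langle O_\varphi^2\rangle^2\le\frac{\mathcal V}{4D}\,\langle O_\varphi[H-E(0)]O_\varphi\rangle=\frac{\mathcal V}{4D}\,\frac{\langle|\nabla O_\varphi|^2\rangle}{2m}.
$$

The values of $|\nabla O_\varphi|^2$ at $\varphi=0$ and $\varphi=\pi/2$ add up to $k^2\rho\mathcal V$. Adding the two bounds on $\langle O_\varphi^2\rangle$ gives

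$$
s(\mathbf q,k)\le\frac{|k|}{2\mathcal V}\sqrt{\frac{\rho}{mD}},
$$

which implies Eq. (14). ∎

### C. Proof of part (ii)

Measure lengths in units of $1/\rho$ and energies in units of $d^2\rho^3$. The kinetic energy is then $p^2/2u$, and $L=n$. All constants below are independent of $M$ and $n$.

*Upper bound on the energy.* In every tube, take the Slater determinant of smooth bumps of half-width $\sigma<1/4$ centered at the integers. The kinetic energy per particle is at most $C/(u\sigma^2)$. The potential energy per particle in $H_{\mathbf x}$ is at most $\sum_{l\ge1}v(l)+C\sigma$.

The tubes are independent and identically distributed, so

$$
\langle|\rho_{\mathbf x,k}-\rho_{\mathbf x',k}|^2\rangle\le2nk^2\sigma^2 .
$$

By Eq. (16), $\sum_{\mathbf x\ne0}J_k(\mathbf x)$ is bounded and decays exponentially in $k$. The intertube term therefore contributes at most $C\sigma^2$ per particle. With $\sigma=u^{-1/3}$, the ground-state energy per particle is at most $\sum_lv(l)+Cu^{-1/3}$.

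*Spacing of the particles.* Let $\Delta_j=y_{j+1}-y_j$. An overbar will denote the ground-state expectation averaged over $\mathbf x$ and $j$.

Drop the kinetic and intertube terms of Eq. (17), which are nonnegative. Apply Jensen's inequality to each term with $l\ge2$. Since $\overline\Delta=1$, comparison with the upper bound gives

$$
\overline{v(\Delta)-v(1)-v'(1)(\Delta-1)}\le Cu^{-1/3}.
$$

The function under the bar is nonnegative and vanishes only at $\Delta=1$. It grows linearly at infinity and like $\Delta^{-3}$ at zero. Hence, uniformly in $M$ and $n$,

$$
\overline{|\Delta-1|}\to0\quad(u\to\infty),\qquad\overline{\Delta^{-3}}\le C . \tag{19}
$$

*Weight near $2k_F$.* Choose a smooth even function $0\le\hat\gamma\le1$, supported in $||k|-2\pi|<\delta\pi$, with $\hat\gamma(\pm2\pi)=1$. Let $\Phi$ be the inverse Fourier transform of $\hat\gamma^2$. Parseval's identity and Poisson summation give

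$$
\sum_{\mathbf q,k}\hat\gamma(k)^2s(\mathbf q,k)=\sum_{l\in\mathbb Z}\overline{\Phi(y_{j+l}-y_j)} . \tag{20}
$$

Since $\Phi$ is Lipschitz, Eq. (19) shows that the $l$th term tends to $\Phi(l)$. We also have $|\Phi(y)|\le C|y|^{-3}$, and convexity gives, for $l\ge1$,

$$
(y_{j+l}-y_j)^{-3}\le l^{-4}\sum_{i=0}^{l-1}\Delta_{j+i}^{-3}.
$$

So the $l$th term is bounded by $C|l|^{-3}$. The sum in Eq. (20) therefore tends uniformly to $\sum_l\Phi(l)=2$. It exceeds $2-\delta$ for $u\ge u_0$.

*Removing the off-axis weight.* The support of $\hat\gamma$ contains at most $Cn$ allowed values of $k$. By Eq. (14), the terms of Eq. (20) with $\mathbf q\ne0$ add up to at most

$$
Cu^{-1/2}M^{-\nu}\sum_{\mathbf q\ne0}|\mathbf q|^{-1}\le Cu^{-1/2}I_M ,
$$

where $\mathbf q\in(-\pi,\pi]^\nu$. Hence

$$
\sum_k\hat\gamma(k)^2s(0,k)\ge2-\delta-Cu^{-1/2}I_M , \tag{21}
$$

which implies Eq. (15). ∎

### D. Symmetry breaking in 3D

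In case (R), fix $u$ so large that the right side of Eq. (21) is at least 1. We keep the same units and use the construction of Ref. [14].

Let $\gamma$ be the periodized inverse Fourier transform of $\hat\gamma$, and set $O=M^{-2}\sum_{\mathbf x,j}\gamma(y_{\mathbf x,j})$. Since $\hat\gamma(0)=0$, this observable has zero mean in any state whose density is uniform in $y$.

Take a ground state $\Psi$ with definite momentum along $y$. Then $\langle O\rangle=0$, while Eq. (21) gives $\langle O^2\rangle\ge1$. The normalized states

$$
\Psi_\pm=\frac1{\sqrt2}\Big(\Psi\pm\frac{O\Psi}{\|O\Psi\|}\Big)
$$

have total excitation energy $\langle|\nabla O|^2\rangle/(4u\langle O^2\rangle)\le C/M^2$. In these states, $O$ has expectation

$$
\pm\langle O^2\rangle^{1/2}+\frac{\langle O^3\rangle}{2\langle O^2\rangle},
$$

and one of these two values has modulus at least 1.

Thus a state whose total excitation energy vanishes as $M\to\infty$ has a finite density modulation along $y$. The bounds are uniform in the tube length. The continuous translational symmetry along the tubes is spontaneously broken.

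## V. Experimental detection

Both theorems concern the equal-time structure factor, which can be obtained from density images or light scattering. In a layer, Eq. (6) limits the signal at small wavevectors, and Eq. (8) limits how abruptly the density can change with chemical potential. The domains may still be exponentially large, so a small cloud can look phase separated.

In a tube array, the scattered intensity near $\pm2k_F$ along the tube axis grows as the square of the number of tubes. In 2D this is established up to the size allowed by Eq. (15).

The pinning probe proposed in Ref. [2] also has an exact counterpart in case (R). Apply the weak localized potential $\mp\xi\gamma(y)$ to every tube. For one choice of sign, the trial states $\Psi_\pm$ show that the ground-state energy per tube falls by at least $\xi-O(M^{-4})$. A uniform fluid with finite susceptibility would respond only at order $\xi^2$.

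## VI. Discussions

Theorem 1 concerns equilibrium. It does not forbid a long-wavelength spinodal of a metastable uniform state, nor a divergent compressibility at an isolated point. It does show that, once a core stabilizes the gas, the instabilities reported at large tilt [3,4] cannot lead to equilibrium macroscopic phase separation for $\theta<\pi/2$. This applies to multicomponent gases as well.

We have not proved that stripes exist in a single layer without a lattice. For a planar array, the factor $\ln M$ in Eq. (15) leaves order in the infinite system open. In 3D the order is long-ranged across the tubes and lies in a narrow window around $2k_F$, but we have not shown that it forms a single Bragg peak.

The 3D result uses rotating dipoles and tubes. It therefore does not contradict the one-loop result of Ref. [2] for static dipoles in free space. We have not evaluated the threshold $u_0$ or the constants $C$.

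In summary, density order in a stable 2D dipolar Fermi gas has a wavevector bounded below by Eq. (7) whenever the dipoles have a component normal to the plane. In arrays of tubes, any such order is a stripe order. It appears near $2k_F$ at strong coupling, and in the 3D array it is truly long-ranged.
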